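\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{array,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\nn}{\mathfrak n}

\title[Finite conductors and quasi-coherence]{A finite conductor domain\\
that is not quasi-coherent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
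\begin{abstract}
A question going back to work of Gabelli--Houston and Glaz asks whether
every finite conductor domain is quasi-coherent. We show that it need not
be: for each $n\geq2$ there is a one-dimensional domain in which all
intersections of $n$ principal ideals are finitely generated, while some
intersection of $n+1$ is not. We also show that the polynomial ring over a
coherent domain need not be a finite conductor domain.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Rings are commutative and unital. A domain $D$ is a \emph{finite conductor
domain} if the intersection of any two principal ideals is finitely
generated. It is \emph{quasi-coherent} if the same holds for every finite
intersection of principal ideals. Both are conditions on linear systems.
For a $D$-module $E$ and a finite matrix $A$ over $D$ with $n$ columns, put
\[
 \Rel_E(A)=\{x\in E^n:Ax=0\}.
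\]
The ideal $b_1D\cap\dots\cap b_nD$ is an image of $\Rel_D(A)$ for the
system $b_1x_1=\dots=b_nx_n$, and $D$ is \emph{coherent} when all the
modules $\Rel_D(A)$ are finitely generated. Hence
\[
 \text{coherent}\ \Longrightarrow\ \text{quasi-coherent}
 \ \Longrightarrow\ \text{finite conductor}.
\]

A nonzero fractional ideal $J$ is \emph{$v$-finite} if $(D:J)=(D:J_0)$ for
some finitely generated $J_0\subseteq J$. The domain $D$ is
\emph{$v$-coherent} if every finite intersection of nonzero principal
ideals is $v$-finite. This is weaker than quasi-coherence.

In several familiar situations, pairs of principal ideals control all
finite families:
\begin{equation}\label{eq:motivation}
 \begin{aligned}
 D\text{ a GCD domain}
   &\ \Longrightarrow\ D\text{ quasi-coherent},\\
 D\text{ finite conductor},\quad \operatorname{w.dim}D\leq2
   &\ \Longrightarrow\ D\text{ quasi-coherent},\\
 D\text{ finite conductor and integrally closed}
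   &\ \Longrightarrow\ D\text{ $v$-coherent}.
 \end{aligned}
\end{equation}
The first implication is an induction on the number of ideals. The second
is due to Glaz \cite[Prop.~2.2, Thm.~2.3]{Glaz2001}, and the third follows
from work of Zafrullah \cite{Zafrullah1978}. This leads to the question
whether the extra hypotheses are needed: is every finite conductor domain
quasi-coherent? The induction that works for GCD domains stops after one
step, since $b_1D\cap b_2D$ need not be principal.

Finite conductor domains come from work of McAdam in 1972
\cite{McAdam1972}, and quasi-coherent domains were studied by
Barucci--Anderson--Dobbs \cite{BarucciAndersonDobbs1987}. Whether the two
classes coincide has been in question since the work of Gabelli--Houston
on pullbacks \cite{GabelliHouston1997} and of Glaz, who extended both
notions to rings with zero divisors \cite{Glaz2000,Glaz2001}. Glaz also
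studied whether the two properties ascend to polynomial rings, and proved
ascent under additional hypotheses.

Two papers of 2026 come close to these questions. Jiang et al.\ showed that
a finite group ring over a factorial domain can fail the finite conductor
condition \cite[Thm.~3.1]{Jiang2026}. Kim found a domain whose polynomial
ring in two variables has a three-generated ideal that is not finitely
presented, although its two-generated ideals are
\cite[Thm.~1.1]{Kim2026}. That polynomial ring is a GCD domain, so it is
still quasi-coherent. Section~\ref{sec:literature} compares these results
with ours.

Our main result shows that no bound on the number of ideals suffices.

\begin{theorem}\label{thm:main}
For every $n\geq2$ there is a one-dimensional locally Noetherian domain
$R$ with the following properties.
\begin{enumerate}
\item The module $\Rel_R(A)$ is finitely generated for every matrix $A$
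with $n$ columns. In particular, all $n$-generated ideals are finitely
presented, and all intersections of $n$ principal ideals are finitely
generated.
\item Some intersection of $n+1$ nonzero principal ideals is not
$v$-finite.
\end{enumerate}
Thus $R$ is a finite conductor domain that is neither quasi-coherent nor
$v$-coherent.
\end{theorem}

The ascent question also has a negative answer, for all three properties.

\begin{theorem}\label{thm:polynomial}
There is a one-dimensional coherent local domain $D$ such that $D[X]$ has
two nonzero principal ideals whose intersection is not $v$-finite. Thus
$D[X]$ is not finite conductor, quasi-coherent, or $v$-coherent.
\end{theorem}

The proof of Theorem~\ref{thm:main} rests on a partial form of flatness.
Call a $D$-module $E$ \emph{$n$-flat} if
\[
 \Rel_E(A)=\Rel_D(A)\cdot E\qquad\text{for every $A$ with $n$ columns},
\]
where the right side is the image of $\Rel_D(A)\otimes_DE$ in $E^n$; see
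\cite{AlKawaritCouchot} for conditions of this kind. In
Section~\ref{sec:construction} we build a one-dimensional complete local
domain $S$, a fraction $a$, and a finite $n$-flat $S$-module $M$ with an
element $\xi$ such that
\[
 g,ag,\dots,a^ng\in S\ \Longrightarrow\ a^{n+1}g\in S,
 \qquad
 \xi,a\xi,\dots,a^n\xi\in M,\quad a^{n+1}\xi\notin M.
\]
The domain $R$ is the union of a tower of finite extensions, each of which
introduces a copy of $M$ at a new maximal ideal. Systems in $n$ unknowns
need no new generators along the tower. Section~\ref{sec:obstruction}
shows that $R\cap a^{-1}R\cap\dots\cap a^{-n}R$ needs new generators at
every stage.

Theorem~\ref{thm:polynomial} is proved independently in
Section~\ref{sec:polynomial}. There $D$ is the domain constructed by
Tran--Vo--Nguyen \cite{TranVoNguyen2026}.

\section{The construction}\label{sec:construction}

Fix $n\geq2$ and put
\[
 r=(n+1)^2,\qquad h=2n+r,\qquad
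 m=h\bigl(n(n+1)r+1\bigr)+1,\qquad d=h(n+1).
\]
Let $\Pi$ be the polynomial ring over $\QQ$ in the $mr+1$ variables $a$
and $z_{q\nu}$, where $1\leq q\leq m$ and $1\leq\nu\leq r$. Let
$L=\QQ(\gamma)$, where $\gamma$ is the positive real root of $2$ of degree
$(d+1)^{mr+1}$. Number the variables from $0$ to $mr$, and define
$\Pi\to L$ by sending the $j$th variable to $\gamma^{(d+1)^j}$. Distinct
monomials of degree at most $d$ go to distinct members of the power basis
of $L$. Therefore
\begin{equation}\label{eq:generic}
 \Pi\longrightarrow L\quad
 \text{is injective on polynomials of total degree at most }d.
\end{equation}
We identify such polynomials with their images in $L$.

Elements of $L^r$ are regarded both as columns and as square matrices with
indices $0,\dots,n$, so that $\tr:L^r\to L$ is defined. Let $Z=(z_{q\nu})$
be the $m\times r$ matrix with rows $z_1,\dots,z_m$. Define $\QQ$-vector
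spaces
\begin{align*}
 U&=\QQ+\QQ a+\dots+\QQ a^n\subseteq L,\\
 Y&=\Bigl\{\sum_{i=0}^n a^iy^{(i)}:\ y^{(i)}\in\QQ^r,\quad
      \sum_{i=0}^n y^{(i)}_{ij}=0\ \text{ for }0\leq j\leq n\Bigr\}
      \subseteq L^r,\\
 W&=\Bigl\{\sum_{q=1}^m z_qy_q:\ y_q\in Y\Bigr\}\subseteq L.
\end{align*}
Then $\dim Y\leq(n+1)r$ and $\tr Y\subseteq U$. The elements of $W$ are
polynomials of degree at most $n+1$, and each determines its vectors $y_q$.

\begin{lemma}\label{lem:spaces}
If $U'\subseteq U$ is a subspace of dimension at most $n$, there is
$e\in\QQ^r$ with $\tr e=1$ and $U'e\subseteq Y$. If $w\in W$ and
$Uw\subseteq W$, then $w=0$.
\end{lemma}
\begin{proof}
Choose $0\ne(c_0,\dots,c_n)\in\QQ^{n+1}$ such that $\sum_ib_ic_i=0$
whenever $\sum_ib_ia^i\in U'$, and scale it so that $c_j=1$ for some $j$.
Let $e$ have $j$th column $(c_i)$ and all other columns zero. Then
$\tr e=1$. For $u=\sum_ib_ia^i\in U'$, the coefficients $y^{(i)}=b_ie$ of
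$ue$ satisfy the equations defining $Y$.

Now let $w=\sum_qz_qy_q$ and $Uw\subseteq W$. Since $2n+1\leq d$, we may
compare coefficients of the $z_{q\nu}$ by \eqref{eq:generic}. This gives
$a^iy_q\in Y$, as a vector of polynomials, for $0\leq i\leq n$. The case
$i=n$ forces $y_q\in\QQ^r$. The condition $a^iy_q\in Y$ then says that row
$i$ of the square matrix $y_q$ is zero. Hence every $y_q$ is zero.
\end{proof}

The next lemma is where the size of $m$ is used. It is related to the
theory of locally linearly dependent operators, which goes back to Amitsur
(see \cite{BresarSemrl1999}); we prove it directly.

\begin{lemma}\label{lem:derivation}
Let $x_0$ and $x_1$ be $m\times n$ matrices with entries in $\QQ$ and $W$,
respectively. There is an $r\times n$ matrix $y$ with columns in $Y$ such
that
\[
 x_0\theta'+x_1\theta=Z\eta\ \Longrightarrow\ \eta=y\theta
 \qquad(\theta',\theta\in L^n,\ \eta\in L^r).
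\]
In particular, $Z$ has rank $r$ over $L$.
\end{lemma}
\begin{proof}
The matrix $G=(x_0\mid x_1\mid Z)$ has $h$ columns, and its entries are
polynomials of degree at most $n+1$. Choose a set $\Lambda$ of rows that
is a basis of its row space over $L$; thus $|\Lambda|\leq h$. For
$c\in\QQ^m$ consider the derivations
\[
 \partial_\nu=\sum_{q=1}^m c_q\frac{\partial}{\partial z_{q\nu}}
 \qquad(1\leq\nu\leq r)
\]
of $\Pi$. They satisfy
\begin{equation}\label{eq:derivative}
 (\partial_\nu w)_\nu=\sum_qc_qy_q\in Y
 \qquad\text{for }w=\sum_qz_qy_q\in W.
\end{equation}
Requiring all $\partial_\nu$ to kill the $q$th row of $G$ therefore
imposes at most $n\dim Y+1$ linear conditions on $c$: at most $\dim Y$ for
each entry from $x_1$, together with $c_q=0$. Since $m>h(n\dim Y+1)$, we
can choose $c\neq0$ so that all $\partial_\nu$ kill all rows in $\Lambda$.
Scale $c$ so that $c_p=1$ for some $p$, and let $G_p$ be the $p$th row of
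$G$.

We claim that each $\partial_\nu G_p$ lies in the row space of $G$ over
$L$. This is clear if $|\Lambda|=h$. Otherwise, append $G_p$ to the rows
in $\Lambda$. The minors of size $|\Lambda|+1$ of the resulting matrix
vanish in $L$ and have degree at most $d$. By \eqref{eq:generic} they
vanish in $\Pi$. Applying $\partial_\nu$ shows that they still vanish when
$G_p$ is replaced by $\partial_\nu G_p$. As the rows in $\Lambda$ are
independent over $L$, the claim follows.

Let $y$ be the matrix whose $j$th column is
$(\partial_\nu(x_1)_{pj})_\nu$. Its columns lie in $Y$ by
\eqref{eq:derivative}. The rows $\partial_1G_p,\dots,\partial_rG_p$ form
the matrix $(0\mid y\mid I_r)$. By the claim, this matrix kills every
vector killed by $G$. Apply it to $(\theta',\theta,-\eta)$. The last
assertion is the case $\theta'=\theta=0$.
\end{proof}

Now set
\[
 V=L[[t]],\qquad K=L((t)),\qquad s=t^2,\qquad S=\QQ+Wt+t^2V.
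\]
The subring $S\subseteq V$ is finite over $\QQ[[s]]$, and $S[1/s]=K$. For
a torsion-free $S$-module $E$, write
$(E:U)=\{g\in E[1/s]:Ug\subseteq E\}$. This lies in $E$ because $1\in U$.

\begin{lemma}\label{lem:module}
One has $(S:U)=t^2V$, and hence $a^{n+1}(S:U)\subseteq S$. There are a
finitely generated torsion-free $n$-flat $S$-module $M$ and an element
\[
 \xi\in(M:U)\qquad\text{with}\qquad a^{n+1}\xi\notin M.
\]
\end{lemma}
\begin{proof}
Let $g=g_0+g_1t+\cdots\in(S:U)$. Then $g_0,ag_0\in\QQ$, so $g_0=0$. Also
$Ug_1\subseteq W$, so $g_1=0$ by Lemma~\ref{lem:spaces}. This proves
$(S:U)\subseteq t^2V$, and the reverse inclusion is clear.

Put $N=tY+t^2V^r$, so that $ZN\subseteq S^m$. We first show that for every
$m\times n$ matrix $x$ over $S$ there is an $r\times n$ matrix $y$ with
columns in $N$ such that
\begin{equation}\label{eq:pure}
 x\theta=Z\eta\ \Longrightarrow\ \eta=y\theta
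 \qquad(\theta\in K^n,\ \eta\in K^r).
\end{equation}
The $V$-module $\Theta=\{\theta\in V^n:x\theta\in ZK^r\}$ is saturated in
$V^n$, so it is a direct summand. Since $Z$ has a left inverse over $L$,
the equation $x\theta=Z\eta$ defines a $V$-linear map $\theta\mapsto\eta$
from $\Theta$ to $V^r$. Using subscripts for coefficients of powers of
$t$, we have
\[
 x_0\theta_0=Z\eta_0,\qquad x_0\theta_1+x_1\theta_0=Z\eta_1.
\]
Let $y'$ be the matrix given by Lemma~\ref{lem:derivation} for $x_0,x_1$.
The two equations yield $\eta_0=0$ and $\eta_1=y'\theta_0$. Thus
$\theta\mapsto\eta-ty'\theta$ maps $\Theta$ into $t^2V^r$. Extend it to a
$V$-linear map $y'':V^n\to t^2V^r$. Then $y=ty'+y''$ satisfies
\eqref{eq:pure} for $\theta\in V^n$, and hence, after clearing
denominators, for all $\theta$. Applying \eqref{eq:pure} to a matrix with
first column $Z\eta$, we obtain
\begin{equation}\label{eq:saturated}
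 \{\eta\in K^r:Z\eta\in S^m\}=N.
\end{equation}

Define $M$ to be the image of $S^m$ in the $K$-vector space
\[
 K^m/\{Z\eta:\eta\in K^r,\ \tr\eta=0\}.
\]
To prove that $M$ is $n$-flat, let $\bar x\in\Rel_M(A)$, where $A$ has $n$
columns. Lift the entries of $\bar x$ to the columns of an $m\times n$
matrix $x$ over $S$, and choose $y$ as in \eqref{eq:pure}. The traces of
the $n$ columns of $y$ lie in $tU'+t^2V$ for a subspace $U'\subseteq U$ of
dimension at most $n$. Choose $e$ for $U'$ by Lemma~\ref{lem:spaces}, and
put
\[
 \pi(\eta)=\eta-(\tr\eta)e,\qquad x'=x-Z\pi y.
\]
The columns of $\pi y$ lie in $N$ and have trace zero. Hence $x'$ is
another lift of $\bar x$ over $S$. If $\theta$ is the transpose of a row
of $A$, then $x\theta=Z\eta$ with $\tr\eta=0$, and \eqref{eq:pure} gives
\[
 x'\theta=Z\eta-Z\pi(\eta)=0.
\]
Thus every row of $x'$ belongs to $\Rel_S(A)$, and so
$\bar x\in\Rel_S(A)\cdot M$.

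Finally, for $\lambda\in K$ let $\iota(\lambda)$ be the class of $Z\eta$,
where $\eta\in K^r$ is any vector of trace $\lambda$. The map $\iota$ is
well defined and $K$-linear. By \eqref{eq:saturated}, we have
$\iota(\lambda)\in M$ exactly when $\lambda\in\tr N$. Applying
Lemma~\ref{lem:spaces} to lines $U'$ gives $\tr Y=U$, so
$\tr N=tU+t^2V$. Since $a^{n+1}\notin U$ by \eqref{eq:generic}, the
element $\xi=\iota(t)$ has the required properties.
\end{proof}

We next split one maximal ideal repeatedly in a tower of finite extensions.
This is a classical source of non-Noetherian locally Noetherian domains
\cite{Nakano1953,HeinzerOhm1971}. Let $O=\QQ[s]_{(s)}$, and write
$\widehat E=E\otimes_O\QQ[[s]]$ for a finite $O$-module $E$. The domain
\[
 R_0=\QQ+Wt+t^2L[t]_{(t)}
\]
is finite over $O$ and has $\widehat R_0=S$.

\begin{proposition}\label{prop:ring}
There are domains $R_0\subseteq R_1\subseteq\cdots$, finite over $O$, with
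$S$-algebra decompositions $\widehat R_i=S\times E_i$, such that as
algebras over $S\times E_i$,
\begin{equation}\label{eq:tower}
 \widehat R_{i+1}=(S\times T_i)\times E_i^{\ell_i},
 \qquad E_{i+1}=T_i\times E_i^{\ell_i}.
\end{equation}
Here $\ell_i\geq1$, and $T_i$ is an $S$-algebra whose underlying module is
the direct sum of $M$ and a free module. The union $R=\bigcup_iR_i$ is a
one-dimensional locally Noetherian domain with $R\cap\Frac R_i=R_i$. For
every matrix $A$ over $R_i$ with $n$ columns,
\begin{equation}\label{eq:stable}
 \Rel_R(A)=\Rel_{R_i}(A)\cdot R.
\end{equation}
\end{proposition}
\begin{proof}
Start with $E_0=0$, and suppose that $R_i$ has been constructed. Put
$K_i=\Frac R_i=R_i[1/s]$. Choose a prime $\ell=\ell_i$ greater than both
$[K_i:\QQ(s)]$ and $\rank M+2$, and let
\[
 f=X(X-1)\cdots(X-\ell+1)-s,\qquad B=R_i[X]/(f).
\]
The polynomial $f$ is irreducible over $\QQ(s)$ by Gauss's lemma. Its
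degree is prime to $[K_i:\QQ(s)]$, so it remains irreducible over $K_i$.
Hence $B$ is a domain. By Hensel's lemma, $f$ splits over $\QQ[[s]]$ with
roots that are distinct modulo $s$. Consequently
\[
 \widehat B=\widehat R_i^{\,\ell}=(S\times S^{\ell-1})\times E_i^\ell.
\]

Add a free summand to $M$ to obtain a module $M'$ of rank $\ell-2$. Embed
it so that $s^\kappa S^{\ell-2}\subseteq M'\subseteq S^{\ell-2}$ for some
$\kappa\geq1$. Under coordinatewise multiplication, $s^\kappa M'$ is
closed under products. Therefore
\[
 T_i=S\cdot(1,\dots,1)\oplus(0\times s^\kappa M')\subseteq S^{\ell-1}
\]
is a subalgebra with the stated module structure, and it contains
$s^{2\kappa}S^{\ell-1}$. Let $R_{i+1}$ be the inverse image in $B$ of
$(S\times T_i)\times E_i^\ell$. It contains $R_i$, and \eqref{eq:tower}
holds because $B/s^{2\kappa}B=\widehat B/s^{2\kappa}\widehat B$.

By \eqref{eq:tower}, the module $\widehat R_i$ is a direct summand of
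$\widehat R_{i+1}$. Thus $R_{i+1}/R_i$ has no $s$-torsion, which gives
$R\cap K_i=R_i$. Moreover, $S\times T_i$ is $n$-flat over $S$ by
Lemma~\ref{lem:module}, and $E_i^\ell$ is free over $E_i$. Hence
$\widehat R_{i+1}$ is $n$-flat over $\widehat R_i$. Faithful flatness of
$O\to\QQ[[s]]$ now gives
\[
 \Rel_{R_{i+1}}(A)=\Rel_{R_i}(A)\cdot R_{i+1}.
\]
Iterating and passing to the union proves \eqref{eq:stable}.

Since $R$ is integral over $O$, it has dimension one. Let $\nn$ be a
maximal ideal, and put $\nn_i=\nn\cap R_i$. Each $\nn_i$ determines a
local factor of $\widehat R_i$, namely the completion of $(R_i)_{\nn_i}$.
Either this is the first factor $S$ for every $i$, or it is a factor of
$E_i$ for all large $i$. In both cases \eqref{eq:tower} shows that the
maps between these factors are eventually isomorphisms. Hence $\nn R_\nn$
is generated by $\nn_i$ for large $i$. Both prime ideals of $R_\nn$ are
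then finitely generated, so $R_\nn$ is Noetherian by Cohen's theorem.
\end{proof}

\section{The obstruction to quasi-coherence}\label{sec:obstruction}

The element $a$ belongs to $K_0=L(t)$. Consider the ideals
\[
 J=\bigcap_{j=0}^n a^{-j}R,\qquad
 J_i=\bigcap_{j=0}^n a^{-j}R_i,\qquad\text{so that}\quad J=\bigcup_iJ_i.
\]
Flat base change preserves finite intersections, so
$\widehat J_i=(\widehat R_i:U)$. We separate $J_i$ from $J$ by a fraction
that approximates $a^{n+1}$ on the first factor of $\widehat R_i$ and zero
on the second.

\begin{lemma}\label{lem:separation}
For every $i$ there is $w\in K_i$ with $wJ_i\subseteq R_i$ and
$wJ\not\subseteq R$.
\end{lemma}
\begin{proof}
Since $K_i/R_i=\widehat R_i[1/s]/\widehat R_i$, we can choose $w\in K_i$
with
\[
 w-(a^{n+1},0)\in\widehat R_i=S\times E_i.
\]
If $g\in J_i$, its first component lies in $(S:U)$. By
Lemma~\ref{lem:module}, $(a^{n+1},0)g\in\widehat R_i$. Therefore
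$wg\in\widehat R_i\cap K_i=R_i$.

Suppose that $wJ\subseteq R$. Then
$wJ_{i+1}\subseteq R\cap K_{i+1}=R_{i+1}$, and completion gives
\[
 w\,(\widehat R_{i+1}:U)\subseteq\widehat R_{i+1}.
\]
Apply this to the element $\xi$ of the summand $M$ of $T_i$. On
$T_i[1/s]$, the fraction $w$ acts as $a^{n+1}$ plus an element of $S$. We
obtain $a^{n+1}\xi\in T_i\cap M[1/s]=M$, contrary to
Lemma~\ref{lem:module}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the domain $R$ of Proposition~\ref{prop:ring}. A matrix with $n$
columns is defined over some Noetherian ring $R_i$, so its relation module
is finitely generated by \eqref{eq:stable}. This proves~(1).

A finitely generated ideal $I\subseteq J$ lies in $J_iR$ for some $i$.
Lemma~\ref{lem:separation} supplies an element of $(R:I)$ outside $(R:J)$.
Hence $J$ is not $v$-finite, and neither is
\[
 sJ=\bigcap_{j=0}^n(sa^{-j})R.
\]
As $sa^{-j}\in t^2L\subseteq R_0$, this is an intersection of $n+1$
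principal ideals of $R$, which proves~(2).
\end{proof}

\section{The obstruction to polynomial ascent}\label{sec:polynomial}

The notation of this section is independent of the previous two. We recall
the domain of Tran--Vo--Nguyen. For a nonprincipal ultrafilter $\UU$ on
the integers $j\geq2$, let $C$ be the ultraproduct of the rings
$C_j=\QQ[[\tau^j,\tau^{j+1}]]$. For $x=[x_j]\in C$, put
\[
 \omega(x)=\lim_\UU\frac{\ord_\tau x_j}{j^2}\in[0,\infty].
\]
The sets $P=\{\omega=\infty\}$ and $Q=\{\omega>0\}$ are prime ideals. Set
\[
 D=(C/P)_{Q/P},\qquad F=\Frac D,\qquad \alpha=\sqrt2-1,\qquad
 \zeta=\frac{[\tau^{j^2+\lfloor\alpha j\rfloor}]}{[\tau^{j^2}]}\in F.
\]
We use the following results, which are Lemma~2.1, Proposition~2.3, and
Lemma~3.1 of \cite{TranVoNguyen2026}.
\begin{enumerate}
\item[(a)] The ring $C_j$ consists of the series supported on the
exponents $qj+b$ with $0\leq b<j$ and $b\leq q$. In particular, it
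contains $\tau^{j^2}\QQ[[\tau]]$.
\item[(b)] The ring $D$ is a one-dimensional coherent local domain.
\item[(c)] If $f\in D[X]$ and $f(\zeta)=0$, then no coefficient of $f$ is
a unit.
\end{enumerate}

The function $\omega$ induces a real valuation on $F$. It is nonnegative
on $D$ and positive on the maximal ideal. For $x\in C\setminus P$, define
also
\[
 \rho(x)=\lim_\UU\Bigl(\frac{\ord_\tau x_j}{j}+\ZZ\Bigr)\in\RR/\ZZ.
\]
This depends only on $x$ modulo $P$, and it extends to a homomorphism
$F^\times\to\RR/\ZZ$. By a \emph{monomial} we mean a fraction
$[\tau^{j^2+e_j}]/[\tau^{j^2}]$ with integers $0\leq e_j=O(j^2)$. Products
of monomials are monomials, and $\zeta$ is a monomial with
$\omega(\zeta)=0$ and $\rho(\zeta)=\alpha$. For $\lambda>0$ and
$0\leq\mu<1$, the exponents
$e_j=\lfloor\lambda j\rfloor j+\lfloor\mu j\rfloor$ give a monomial with
$(\omega,\rho)=(\lambda,\mu)$.

\begin{lemma}\label{lem:membership}
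Let $x\in F^\times$.
\begin{enumerate}
\item If $\omega(x)>1$, then $x\in D$.
\item If $x\in D$, then $\rho(x)\in[0,\omega(x)]+\ZZ$.
\item If $x$ is a monomial, $0<\omega(x)<1$, and
$\rho(x)\in(0,\omega(x))+\ZZ$, then $x\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $x=[x'_j]/[x''_j]$ with both classes outside $P$. On a set
in $\UU$, the quotient $x'_j/x''_j$ has order greater than $j^2$, and so
belongs to $C_j$.

For (2), first let $x\in C\setminus P$. On a set in $\UU$, write
$\ord_\tau x_j=q_jj+b_j$ with $0\leq b_j<j$. Then $q_j/j$ tends to
$\omega(x)$ along $\UU$, and the limit of $b_j/j$ represents $\rho(x)$.
The assertion follows from $b_j\leq q_j$. In particular, $\omega$ and
$\rho$ both vanish outside $Q$, so the assertion passes to $D$.

For (3), write $e_j=q_jj+b_j$ in the same way. The hypotheses give
$\lim_\UU b_j/j<\lim_\UU q_j/j$. By~(a), $\tau^{e_j}\in C_j$ on a set in
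$\UU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Let $H=\{f\in D[X]:f(\zeta)=0\}$. Extend $\omega$ to $F[X]$ by taking the
minimum over the coefficients. This extension is a valuation by Gauss's
lemma, and $\omega(X-\zeta)=0$. Together with (c), this gives
\begin{equation}\label{eq:gauss}
 \omega\Bigl(\frac{f}{X-\zeta}\Bigr)=\omega(f)>0\qquad(f\in H).
\end{equation}
Fix $c\in F^\times$ with $\omega(c)>1$. By Lemma~\ref{lem:membership}(1),
we have $c,c\zeta\in D$ and $cf/(X-\zeta)\in D[X]$ for all $f\in H$. Hence
\[
 c^2H=c^2D[X]\cap c(X-\zeta)D[X]
\]
is an intersection of two principal ideals. In view of (b), it remains to
show that $H$ is not $v$-finite.

Let $H_0\subseteq H$ be finitely generated. Choose $0<\epsilon<1/3$ such
that $\omega(f)\geq3\epsilon$ for each of finitely many generators $f$.
Take monomials $w$ and $x$ with
\[
 \omega(w)=1-2\epsilon,\quad\rho(w)=1-\epsilon,\qquad
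 \omega(x)=\epsilon,\quad\rho(x)=\epsilon/2.
\]
By \eqref{eq:gauss} and Lemma~\ref{lem:membership}(1), the fraction
$w/(X-\zeta)$ belongs to $(D[X]:H_0)$.

Since $\alpha$ is irrational, there is $i\geq1$ with
$\epsilon/2+i\alpha\in(0,\epsilon)+\ZZ$. By
Lemma~\ref{lem:membership}(3), both $x$ and $x\zeta^i$ lie in $D$. Thus
$g=xX^i-x\zeta^i$ belongs to $H$. The leading coefficient of
$wg/(X-\zeta)$ is $wx$, and
\[
 \omega(wx)=1-\epsilon,\qquad\rho(wx)=1-\epsilon/2.
\]
By Lemma~\ref{lem:membership}(2), $wx\notin D$. Hence
$w/(X-\zeta)\notin(D[X]:H)$, and $H$ is not $v$-finite.
\end{proof}

\section{Positive criteria and the two examples}\label{sec:literature}

Earlier results pass from two principal ideals to finitely many by
restricting the homological dimension, the divisorial ideals, or the
structure of the ring. We record how the two examples lie outside their
scope.

\subsection{From pairs to finite families}
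Table~\ref{tab:positive} lists hypotheses under which the finite conductor
property implies a further finiteness condition. For rings with zero
divisors, both the finite conductor property and quasi-coherence also
require the annihilator of each element to be finitely generated.

\begin{table}[ht]
\small
\caption{Consequences of the finite conductor property.}
\label{tab:positive}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.44\textwidth}
                  >{\raggedright\arraybackslash}p{0.51\textwidth}@{}}
\toprule
Further hypothesis & Conclusion\\
\midrule
Weak dimension at most one
 & Coherent \cite[Prop.~2.2]{Glaz2001}.\\
\addlinespace
Weak dimension two
 & Quasi-coherent \cite[Thm.~2.3]{Glaz2001}.\\
\addlinespace
Integrally closed domain
 & Pr\"ufer $v$-multiplication domain, hence $v$-coherent
   \cite{Zafrullah1978,FontanaZafrullah}.\\
\addlinespace
Integrally closed domain of dimension one
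 & Pr\"ufer, hence coherent \cite{McAdam1972}.\\
\addlinespace
Local, with maximal ideal of square zero
 & Coherent \cite[Ex.~2.4]{KabbajMahdou2004}.\\
\addlinespace
Quadratic Shannon extension of a regular local ring
 & Valuation domain \cite[Thm.~6.2]{Guerrieri2017}.\\
\bottomrule
\end{tabular}
\end{table}

The domain $R$ of Theorem~\ref{thm:main} is therefore not integrally
closed. Its weak dimension is infinite, since otherwise its Noetherian
localizations would be regular and $R$ would be Pr\"ufer. Its Krull
dimension is the least possible for a domain that is not quasi-coherent.

The failure in $R$ cannot be detected at any one prime. For domains of
$t$-finite character, $v$-coherence can be checked at the maximal
$t$-ideals \cite[Lemma~4.1]{GabelliPicozza}. In $R$, the element $s$ lies
in infinitely many maximal ideals, all of height one, and every local ring
is Noetherian. Our construction does not decide whether a finite conductor
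domain that is local, or one that is integrally closed, must be
quasi-coherent.

\subsection{Polynomial rings and group rings}
Soublin showed that coherence does not ascend to polynomial rings
\cite{Soublin1970}. The weaker conditions often survive this failure. For
example, the polynomial ring over an integrally closed coherent domain is
quasi-coherent \cite{Glaz2001}, and the polynomial rings in Kim's
counterexample to stable coherence are GCD domains
\cite[Prop.~2.6]{Kim2026}. The group ring of \cite[Thm.~3.1]{Jiang2026}
loses the finite conductor property through the annihilator of a zero
divisor, a mechanism that is unavailable in $D[X]$.

The ideal $H$ of Section~\ref{sec:polynomial} is a prime of $D[X]$
contracting to zero. Kim constructed a prime of this kind that is not
finitely generated, over a two-dimensional stably coherent domain
\cite[Thm.~1.2(3)]{Kim2026}. Since his polynomial ring is coherent, that
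prime is not an intersection of two principal fractional ideals. In our
case Lemma~\ref{lem:membership}(1) makes $H$ such an intersection. In
particular, $H$ is not finitely generated and $D[X]$ is not coherent;
these two points were left open in \cite[\S4]{TranVoNguyen2026}.

\end{document}
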